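\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lperp}[1]{{}^{\perp}{#1}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Gen}{\operatorname{\mathsf{Gen}}}
\newcommand{\mods}{\operatorname{\mathsf{mod}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}

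\title{An elementary approach to $\tau$-perpendicular subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G20}
\keywords{$\tau$-tilting theory, wide subcategory, projective presentation, $\tau$-cluster morphism category}

\begin{document}

\begin{abstract}
Buan and Hanson characterized the $\tau$-perpendicular subcategories of the module category of a finite-dimensional algebra in several ways, notably as the Serre subcategories of left finite wide subcategories. We give a short proof of their theorem from first principles. The required $\tau$-rigid pair is read off from one minimal approximation of the regular module, and no structure theorem of $\tau$-tilting theory is used. We also give a short proof of their second main result, that the $\tau$-cluster morphism category is well defined. It rests on the observation that the Buan--Marsh reduction maps are determined by their module parts.
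\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra. There are two standard ways to obtain a \emph{wide} subcategory of $\mods\Lambda$, that is, one closed under kernels, cokernels and extensions. The first starts from a torsion class $\T$. Ingalls--Thomas \cite{IT} and Marks--\v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS} attach to it a wide subcategory $\W_L(\T)$, which is called \emph{left finite} \cite{asai} when $\T$ is functorially finite. Torsion-free classes give rise in the same way to \emph{right finite} wide subcategories.

The second starts from a $\tau$-rigid pair $(M,P)$ in the sense of Adachi--Iyama--Reiten \cite{AIR}. It produces the \emph{$\tau$-perpendicular} subcategory $M^\perp\cap\lperp{(\tau M)}\cap P^\perp$, introduced by Jasso \cite{jasso}. This construction also has a dual. Buan and Hanson determined how all of these are related.

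\begin{theorem}[{\cite[Theorem~1.1]{BH}}; Theorem~\ref{thm:A}]\label{thm:introA}
For any finite-dimensional algebra $\Lambda$, the conditions below on a wide subcategory $\W$ of $\mods\Lambda$ are equivalent.
\begin{enumerate}
\item $\W$ is $\tau$-perpendicular.
\item $\W$ is $\tau^{-1}$-perpendicular.
\item Some left finite wide subcategory contains $\W$ as a Serre subcategory.
\item Some right finite wide subcategory contains $\W$ as a Serre subcategory.
\item $\W=\T\cap\F$, where $\T$ is a functorially finite torsion class, $\F$ is a functorially finite torsion-free class, and $\T^\perp\subseteq\F$.
\end{enumerate}
\end{theorem}

The difficulty is to produce a $\tau$-rigid pair from (3) or (4). For this, the proof in \cite{BH} uses the classification of functorially finite torsion classes by support $\tau$-tilting pairs \cite{AIR}, the identification of split projectives with a Bongartz complement \cite{DIRRT}, the description of $\W_L(\T)$ in \cite{MS}, a description of the simple objects of right wide subcategories \cite{BTZ}, and Jasso's description of the projectives of a $\tau$-perpendicular subcategory \cite{jasso}. As noted in \cite[Remark~4.6]{BH}, the equivalence of (3), (4) and (5) also follows from Asai and Pfeifer's theory of wide intervals \cite{AP}.

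The proof given here assumes none of these results. It uses the definition of $\tau$, the snake lemma, the Krull--Schmidt theorem, and the existence of projective covers and minimal approximations. The idea is as follows. If $g\colon\Lambda\to T_0$ is a minimal left $\T$-approximation, then $\W_L(\T)$ consists of the modules which invert one explicit map of projectives with cokernel $\coker g$. A Serre subcategory $\W$ of $\W_L(\T)$ is then cut out by those indecomposable summands of $T_0$ which have no nonzero map to $\W$. The reason is that an indecomposable summand of $T_0$ is never the sum of two proper submodules from $\T$.

The language of maps between projectives is taken from \cite{DF,AMV1,AMV2,AI}. The auxiliary statements in Sections~\ref{sec:torsion} and~\ref{sec:wide} are essentially known. We credit them where they occur, and we prove all of them so that the whole cost of the argument is visible. The new contributions are a direct proof of Proposition~\ref{prop:left} and the argument for Lemma~\ref{lem:serre}, which together remove the dependence on $\tau$-tilting theory.

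The paper \cite{BH} has two further main statements. The second of them extends constructions of Igusa--Todorov \cite{IgT} and Buan--Marsh \cite{BM2} to all finite-dimensional algebras.

\begin{corollary}[{\cite[Corollary~1.2]{BH}}; Corollary~\ref{cor:trans}]\label{cor:intro}
A $\tau$-perpendicular subcategory of a $\tau$-perpendicular subcategory of $\mods\Lambda$ is $\tau$-perpendicular in $\mods\Lambda$.
\end{corollary}

\begin{theorem}[{\cite[Theorem~1.3]{BH}}; Theorem~\ref{thm:B}]\label{thm:introB}
For any finite-dimensional algebra $\Lambda$, the data defining the $\tau$-cluster morphism category $\mathfrak W(\Lambda)$ form a category.
\end{theorem}

Other approaches to Theorem~\ref{thm:introB} construct an equivalent category from silting reduction \cite{borve}, from the $g$-vector fan \cite{STTW}, or from the lattice of torsion classes \cite{kaipel}. We keep the original definition. Like \cite{BH}, we take as given the Buan--Marsh reduction maps, in terms of which the composition law is defined. We show that these maps are determined by their module parts. Associativity then reduces to the fact that two traces can be factored out of a module either successively or simultaneously.

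Sections~\ref{sec:torsion} and~\ref{sec:wide} treat presentations and left finite wide subcategories, and Section~\ref{sec:char} completes the proof of Theorem~\ref{thm:introA}. Corollary~\ref{cor:intro} and Theorem~\ref{thm:introB} are proved in Sections~\ref{sec:red} and~\ref{sec:cat}, which are independent of Sections~\ref{sec:wide} and~\ref{sec:char}. The last section contains an example.

\section{Torsion pairs and rigid presentations}\label{sec:torsion}

In this section, we describe $\tau$-perpendicular subcategories by maps between projective modules. Modules are finitely generated left modules over a finite-dimensional algebra $\Lambda$ over a field $K$, and $D=\Hom_K(-,K)$. Subcategories are full and closed under isomorphisms. For a module or subcategory $\mathcal A$, we write $\mathcal A^\perp$ and $\lperp{\mathcal A}$ for the classes of modules $X$ with $\Hom(\mathcal A,X)=0$ and $\Hom(X,\mathcal A)=0$, respectively. The quotients of finite direct sums of copies of $M$ form the subcategory $\Gen M$.

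A \emph{torsion class} $\T$ is a subcategory closed under quotients and extensions. Each module $X$ has a largest submodule in $\T$, and the corresponding quotient lies in $\T^\perp$. The inclusion of this submodule is a right $\T$-approximation. So $\T$ is \emph{functorially finite} exactly when each $X$ has a \emph{left $\T$-approximation}: a map $g\colon X\to T$, with $T\in\T$, through which all maps from $X$ to $\T$ factor. One can then choose $g$ \emph{minimal}, meaning that every endomorphism $e$ of $T$ with $eg=g$ is invertible. Torsion-free classes are defined dually.

\begin{definition}
Let $M$ be a module and $P$ a projective module. The pair $(M,P)$, written $U=M\oplus P[1]$, is \emph{support $\tau$-rigid} if $M\in\lperp{(\tau M)}\cap P^\perp$. The \emph{$\tau$-perpendicular subcategories} are those of the form
\[\J(U)=M^\perp\cap\lperp{(\tau M)}\cap P^\perp\]
for such $U$. The \emph{$\tau^{-1}$-perpendicular subcategories} are those of the form $\lperp{M}\cap(\tau^{-1}M)^\perp\cap\lperp{I}$, where $I$ is injective and $M\in(\tau^{-1}M)^\perp\cap\lperp{I}$.
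\end{definition}

By a \emph{presentation} we mean any map $p\colon P_1\to P_0$ between projective modules. For a module $X$, let $p_X=\Hom(p,X)\colon\Hom(P_0,X)\to\Hom(P_1,X)$, and put
\[\T(p)=\{X\mid p_X\text{ is surjective}\},\qquad \F(p)=\{X\mid p_X\text{ is injective}\},\qquad \W(p)=\T(p)\cap\F(p).\]
Let $M=\coker p$, so that $\F(p)=M^\perp$. We call $p$ \emph{rigid} if $M\in\T(p)$. For each exact sequence $0\to X\to Y\to Z\to0$, the snake lemma gives an exact sequence
\begin{equation}\label{eq:snake}
\Hom(M,Y)\to\Hom(M,Z)\to\coker p_X\to\coker p_Y\to\coker p_Z\to0.
\end{equation}
In particular, $\T(p)$ is a torsion class. The following is standard; compare \cite[Section~3]{AMV2}.

\begin{lemma}\label{lem:wide}
If $h\colon Y\to X$ is a map with $Y\in\T(p)$ and $X\in\W(p)$, then $\ker h\in\T(p)$ and $\im h,\coker h\in\W(p)$. In particular, $\W(p)$ is wide.
\end{lemma}

\begin{proof}
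The image is a quotient of $Y$ and a submodule of $X$, so it lies in $\W(p)$. Applying \eqref{eq:snake} to $\ker h\subseteq Y$ gives $\ker h\in\T(p)$, and applying it to $\im h\subseteq X$ gives $\coker h\in\F(p)$. The rest holds because $\T(p)$ is a torsion class and $\F(p)$ is a torsion-free class.
\end{proof}

The next lemma is the dictionary of \cite[Section~2]{AIR}.

\begin{lemma}\label{lem:dict}\
\begin{enumerate}
\item If $q$ is the minimal projective presentation of $M$, then $\T(q)=\lperp{(\tau M)}$.
\item The $\tau$-perpendicular subcategories are exactly the $\W(p)$ with $p$ rigid.
\item If $p$ is rigid, then so is the presentation $p^*=\Hom(p,\Lambda)$ over $\Lambda^{\mathrm{op}}$. Moreover, $\T(p^*)=D\F(p)$ and $\F(p^*)=D\T(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For projective $P$ there is a natural isomorphism $\Hom(X,DP^*)\cong\Hom(P^*,DX)\cong D\Hom(P,X)$.

(1) By definition $\tau M=\ker Dq^*$, so $\Hom(X,\tau M)\cong D\coker q_X$.

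(2) Up to isomorphism, any presentation $p$ is the direct sum of the minimal presentation of $M=\coker p$, a map $P\to0$, and an isomorphism. All pairs $(M,P)$ with $P$ projective occur in this way. By (1) we have $\T(p)=\lperp{(\tau M)}\cap P^\perp$. Hence $p$ is rigid exactly when $M\oplus P[1]$ is support $\tau$-rigid, and then $\W(p)=\J(M\oplus P[1])$.

(3) Lifting along $P_0\to M$ shows that $p$ is rigid if and only if every map $P_1\to P_0$ has the form $ap+pb$, with $a$ and $b$ endomorphisms of $P_0$ and $P_1$. This condition is preserved by $(-)^*$. The two equalities hold since $(p^*)_{DX}\cong D(p_X)$.
\end{proof}

Approximations come from Bongartz's universal extension \cite{bongartz}, in the form used in \cite{DF,AMV1}.

\begin{lemma}\label{lem:ff}
If $p$ is rigid, then $\T(p)$ and $\F(p)$ are functorially finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dict}(3), it is enough to treat $\T(p)$. Given $X$, choose $u\colon P_1^n\to X$ whose components span $\Hom(P_1,X)$. The pushout of $p^n\colon P_1^n\to P_0^n$ along $u$ gives an exact sequence $X\xrightarrow{j}E\to M^n\to0$. If $h\colon X\to Y$ is a map with $Y\in\T(p)$, then $hu$ factors through $p^n$, so $h$ factors through $j$.

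It remains to see that $E\in\T(p)$. Let $w\colon P_1\to E$. Since $M^n\in\T(p)$ and $P_0$ is projective, there is $a\colon P_0\to E$ such that $w-ap$ has image in $\im j$. Then $w-ap$ lifts to $X$, so it is a linear combination of the components of $ju$. Each of these factors through $p$, and hence so does $w$.
\end{proof}

Finally, we need one half of a criterion of Auslander and Smal{\o} \cite[Proposition~5.8]{AS}.

\begin{lemma}\label{lem:AS}
Let $q\colon Q_1\to Q_0$ be the minimal presentation of a module $N$, and let $\T$ be a torsion class with $\Ext^1(N,\T)=0$. Then $\T\subseteq\T(q)$.
\end{lemma}

\begin{proof}
Let $Y\in\T$. In a given class of $\coker q_Y$, choose a representative $h\colon Q_1\to Y$ whose image has least length. Put $Z=h(\ker q)$. As $q$ is minimal, $Z\subseteq\rad(\im h)$. The map $\im q\to Y/Z$ induced by $h$ extends to $Q_0$ because $\Ext^1(N,Y/Z)=0$, and the extension lifts to some $a\colon Q_0\to Y$. Then $\im(h-aq)\subseteq Z\subseteq\rad(\im h)$, and the choice of $h$ forces $h=0$.
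\end{proof}

\section{Left finite wide subcategories}\label{sec:wide}

In this section, we attach a rigid presentation to each functorially finite torsion class. For a torsion class $\T$ and a torsion-free class $\F$, put
\begin{align*}
\W_L(\T)&=\{X\in\T\mid \ker h\in\T\text{ for all }h\colon Y\to X\text{ with }Y\in\T\},\\
\W_R(\F)&=\{X\in\F\mid \coker h\in\F\text{ for all }h\colon X\to Y\text{ with }Y\in\F\}.
\end{align*}
The \emph{left finite} and \emph{right finite} wide subcategories are those of the form $\W_L(\T)$ and $\W_R(\F)$, respectively, with $\T$ and $\F$ functorially finite. A \emph{Serre subcategory} of a wide subcategory $\V$ is one closed under subobjects, quotients and extensions in the abelian category $\V$.

Fix a functorially finite torsion class $\T$ and a minimal left $\T$-approximation $g\colon\Lambda\to T_0$. Every map from a free module to $\T$ factors through a sum of copies of $g$, so $\T=\Gen T_0$. Minimality will be used only through the following lemma, whose first part is the argument of \cite[Lemmas~3.7 and~3.8]{MS}.

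\begin{lemma}\label{lem:min}\
\begin{enumerate}
\item A map $e\colon E\to T_0$ with $E\in\T$ and $\im g\subseteq\im e$ is a split epimorphism.
\item $\Ext^1(T_0,\T)=0$.
\item An indecomposable summand $R$ of $T_0$ is not the sum of two proper submodules lying in $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $g$ lifts along $e$, and the lift factors through $g$. So $g=esg$ for some $s\colon T_0\to E$, and $es$ is invertible by minimality.

(2) The middle term of an extension of $T_0$ by a module of $\T$ lies in $\T$, so (1) applies.

(3) Write $T_0=R\oplus R'$, and suppose that $R=A+B$ with $A,B\in\T$. By (1), the surjection $A\oplus B\oplus R'\to R\oplus R'$ splits. By the Krull--Schmidt theorem, $R$ is isomorphic to a summand of $A$ or of $B$. Comparing lengths gives $A=R$ or $B=R$.
\end{proof}

The next result is due to Marks and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Lemma~3.8 and Section~4]{MS}; see also \cite{yurikusa}. We use the same mapping cone as they do, but check its properties without the classification of torsion classes in \cite{AIR}.

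\begin{proposition}\label{prop:left}
There is a rigid presentation $p$ with $\T(p)=\T$ and $\W(p)=\W_L(\T)$.
\end{proposition}

\begin{proof}
Let $Q_1\xrightarrow{q}Q_0\xrightarrow{\pi}T_0\to0$ be the minimal presentation of $T_0$. Choose $\tilde g\colon\Lambda\to Q_0$ with $\pi\tilde g=g$, and put
\[p=(\tilde g,\,q)\colon\Lambda\oplus Q_1\to Q_0.\]
Then $Y\in\T(p)$ means that for all $y\colon\Lambda\to Y$ and $h\colon Q_1\to Y$ there is $a\colon Q_0\to Y$ with $a\tilde g=y$ and $aq=h$.

If $Y\in\T(p)$, then taking $h=0$ shows that every $y$ factors through $g$. Thus $Y\in\Gen T_0=\T$. Conversely, let $Y\in\T$, and let $y$ and $h$ be given. By Lemmas~\ref{lem:min}(2) and~\ref{lem:AS}, we can write $h=a'q$. Since $g$ is an approximation, we can write $y-a'\tilde g=bg$. Then $a=a'+b\pi$ is as required. So $\T(p)=\T$, and $p$ is rigid because $\coker p=\coker g\in\T$.

Lemma~\ref{lem:wide} gives $\W(p)\subseteq\W_L(\T)$. Conversely, let $X\in\W_L(\T)$. A map $\coker g\to X$ amounts to a map $h\colon T_0\to X$ with $hg=0$. The kernel of such a map lies in $\T$ and contains $\im g$, so it is all of $T_0$ by Lemma~\ref{lem:min}(1). Hence $X\in\T\cap(\coker g)^\perp=\W(p)$.
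\end{proof}

\section{A characterization of $\tau$-perpendicular subcategories}\label{sec:char}

In this section, we prove Theorem~\ref{thm:introA}. The key step is the following lemma, in which $\T$ and $T_0$ are as in Section~\ref{sec:wide}. It takes the place of \cite[Lemma~4.4]{BH}, where summands of a Bongartz complement are used.

\begin{lemma}\label{lem:serre}
Let $\W$ be a Serre subcategory of $\V=\W_L(\T)$. Decompose $T_0$ into indecomposables, and let $Q$ be the sum of those summands which lie in $\lperp{\W}$. Then $\W=\V\cap Q^\perp$.
\end{lemma}

\begin{proof}
Clearly $\W\subseteq\V\cap Q^\perp$. The functor $\Hom(Q,-)$ is exact on $\V$ by Lemma~\ref{lem:min}(2), and $\W$ is closed under extensions. So for the other inclusion it suffices to show that $\Hom(Q,S)\neq0$ for each simple object $S$ of $\V$ outside $\W$. Since $S\in\Gen T_0$, some summand $R$ in our decomposition has a nonzero map $f\colon R\to S$. We claim that every map $h\colon R\to X$ with $X\in\W$ is zero. This makes $R$ a summand of $Q$ and finishes the proof.

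By Proposition~\ref{prop:left} and Lemma~\ref{lem:wide}, a map from $\T$ to $\V$ has its kernel in $\T$ and its image and cokernel in $\V$. Hence $\ker f$ and $\ker h$ lie in $\T$, the map $f$ is onto, and $\im h\in\W$, being a subobject of $X$ in $\V$. Consider
\[C=R/(\ker f+\ker h).\]
This is the cokernel of the restriction $\ker h\to S$ of $f$, so it is a quotient of $S$ in $\V$. It is also a quotient of $\im h$, so it lies in $\W$. As $S$ is simple in $\V$ and is not in $\W$, we get $C=0$. Thus $R=\ker f+\ker h$. Since $\ker f\ne R$, Lemma~\ref{lem:min}(3) gives $\ker h=R$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:introA}]\label{thm:A}
For a wide subcategory $\W$ of $\mods\Lambda$, conditions \textup{(1)--(5)} of Theorem~\ref{thm:introA} are equivalent.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(5)$. By Lemma~\ref{lem:dict}(2), $\W=\T(p)\cap\F(p)$ with $p$ rigid. Both classes are functorially finite by Lemma~\ref{lem:ff}, and $\T(p)^\perp\subseteq(\coker p)^\perp=\F(p)$ because $\coker p\in\T(p)$.

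$(5)\Rightarrow(3)$. This is a shortened form of the argument in \cite{BH}. Let $h\colon Y\to X$ with $Y\in\T$ and $X\in\W$, and let $L$ be the largest submodule of $\ker h$ in $\T$. Then $Y/L$ is an extension of $\im h\in\F$ by $(\ker h)/L\in\T^\perp\subseteq\F$, so $Y/L\in\T\cap\F=\W$. As $\W$ is wide, the kernel $(\ker h)/L$ of $Y/L\to X$ lies in $\W\subseteq\T$. It also lies in $\T^\perp$, so $\ker h=L\in\T$. This shows that $\W\subseteq\W_L(\T)$. A subobject in $\W_L(\T)$ of an object of $\W$ lies in $\T\cap\F=\W$. Since $\W$ is also closed under cokernels and extensions, it is a Serre subcategory of $\W_L(\T)$.

$(3)\Rightarrow(1)$. Let $\W$ be a Serre subcategory of $\W_L(\T)$, with $\T$ functorially finite. Take $p$ as in Proposition~\ref{prop:left} and $Q$ as in Lemma~\ref{lem:serre}, and let $r$ be the minimal presentation of $Q$. Lemmas~\ref{lem:min}(2) and~\ref{lem:AS} give $\T\subseteq\T(r)$, so $\T(p\oplus r)=\T$. This class contains $\coker p\oplus Q$, so $p\oplus r$ is rigid. Finally,
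\[\W(p\oplus r)=\T\cap\F(p)\cap Q^\perp=\W_L(\T)\cap Q^\perp=\W,\]
and Lemma~\ref{lem:dict}(2) applies.

Thus (1), (3) and (5) are equivalent over every algebra. By their definitions, conditions (2) and (4) for $\W$ are conditions (1) and (3) for $D\W\subseteq\mods\Lambda^{\mathrm{op}}$. By Lemma~\ref{lem:dict}(2) and (3), condition (1) holds for $D\W$ if and only if it holds for $\W$. So all five conditions are equivalent.
\end{proof}

\section{Reduction maps for support $\tau$-rigid objects}\label{sec:red}

In this section, we recall the maps which enter the statement of Theorem~\ref{thm:introB}, and prove the uniqueness property that we need. For modules $M$ and $X$, let $t_MX$ be the sum of the images of all maps $M\to X$, and put $f_MX=X/t_MX$. If $M$ and $X$ lie in a wide subcategory, then $t_MX$ and $f_MX$ can equally be computed there.

Let $\W$ be a wide subcategory which is equivalent to the module category of a finite-dimensional algebra. Using the projectives and the Auslander--Reiten translate of $\W$, one defines support $\tau$-rigid objects $U=M\oplus P[1]$ of $\W$ and their perpendicular categories $\J_\W(U)\subseteq\W$. We call $M$ the \emph{module part} of $U$. Let $\Sigma(\W)$ be the set of isomorphism classes of basic support $\tau$-rigid objects of $\W$. For $U\in\Sigma(\W)$, put
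\[\Sigma_U(\W)=\{V\in\Sigma(\W)\mid U\oplus V\in\Sigma(\W)\}.\]
A bijection between sets of this kind is \emph{additive} if it preserves direct sums and indecomposability. Its inverse is then additive as well.

The following is the only result that we import. Part (1) is in \cite{jasso,DIRRT}. Part (2) is in \cite[Section~3]{BM2}, which builds on \cite{BM1} and holds for every finite-dimensional algebra.

\begin{theorem}\label{thm:BM}
Let $U=M\oplus P[1]\in\Sigma(\W)$.
\begin{enumerate}
\item The wide subcategory $\J_\W(U)$ is equivalent to the module category of a finite-dimensional algebra.
\item The Buan--Marsh map $\E^\W_U\colon\Sigma_U(\W)\to\Sigma(\J_\W(U))$ is an additive bijection. It sends an indecomposable module $N\notin\Gen M$ to $f_MN$, and every other indecomposable object to a shifted projective of $\J_\W(U)$.
\end{enumerate}
\end{theorem}

Since $f_M$ vanishes on $\Gen M$, it follows that
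\begin{equation}\label{eq:modpart}
\text{the module part of }\E_U^\W(N\oplus Q[1])\text{ is }f_MN.
\end{equation}
We never need to know which shifted projectives occur, because of the next lemma.

\begin{lemma}\label{lem:unique}
An additive bijection $\varphi\colon\Sigma(\W)\to\Sigma(\W)$ which preserves module parts is the identity.
\end{lemma}

\begin{proof}
We may assume that $\W=\mods\Lambda$. The map $\varphi$ fixes each indecomposable module. For $P$ indecomposable projective, it sends $P[1]$ to $P'[1]$ with $P'$ indecomposable projective. We must show that $P'\cong P$.

The Serre subcategory $P^\perp$ has the projective generator $f_P\Lambda$. Let $G$ be a basic module with $\add G=\add f_P\Lambda$. Then $\Ext^1(G,P^\perp)=0$, so $G\oplus P[1]$ is support $\tau$-rigid by Lemmas~\ref{lem:AS} and~\ref{lem:dict}(1). Hence so is its image $G\oplus P'[1]$, and $\Hom(P',G)=0$. Every simple module other than the top of $P$ lies in $P^\perp$, and so is a quotient of $G$. Therefore $P'\cong P$.
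\end{proof}

\section{The $\tau$-cluster morphism category}\label{sec:cat}

In this section, we prove Corollary~\ref{cor:intro} and Theorem~\ref{thm:introB}.

\begin{definition}[{\cite[Definition~6.1]{BH}}]
The objects of $\mathfrak W(\Lambda)$ are the $\tau$-perpendicular subcategories of $\mods\Lambda$. There is one morphism $g_U^{\W}\colon\W\to\W'$ for each $U\in\Sigma(\W)$ with $\J_\W(U)=\W'$. Composition is given by
\[g_V^{\W'}\circ g_U^\W=g^\W_{U\oplus(\E_U^\W)^{-1}(V)}.\]
\end{definition}

Everything follows from the next statement, which combines Theorems~6.4 and~6.12 of \cite{BH}. We prove its two parts together.

\begin{theorem}\label{thm:assoc}
Let $\W$ be $\tau$-perpendicular in $\mods\Lambda$, and let $U\oplus V\in\Sigma(\W)$. Put $\W'=\J_\W(U)$ and $V'=\E_U^\W(V)$. Then
\[\J_{\W'}(V')=\J_\W(U\oplus V)\qquad\text{and}\qquad\E^{\W'}_{V'}\circ\E^\W_U=\E^\W_{U\oplus V}.\]
\end{theorem}

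\begin{proof}
We may assume that $\W=\mods\Lambda$. Put $\mathcal A=\J(U\oplus V)$ and $\mathcal B=\J_{\W'}(V')$. By additivity, $\E_U^\W$ maps $\Sigma_{U\oplus V}(\W)$ onto $\Sigma_{V'}(\W')$. So we have two additive bijections
\[\alpha=\E^\W_{U\oplus V}\colon\Sigma_{U\oplus V}(\W)\to\Sigma(\mathcal A),\qquad
\beta=\E^{\W'}_{V'}\circ\E^\W_U\colon\Sigma_{U\oplus V}(\W)\to\Sigma(\mathcal B).\]
Let $X\in\Sigma_{U\oplus V}(\W)$, and let $M$, $N$ and $L$ be the module parts of $U$, $V$ and $X$. By \eqref{eq:modpart}, the module parts of $\alpha(X)$ and $\beta(X)$ are $f_{M\oplus N}L$ and $f_{f_MN}(f_ML)$.

These modules are isomorphic (compare \cite[Lemma~6.2]{BM2}). Indeed, $f_ML\in M^\perp$, so every map $N\to f_ML$ factors through $f_MN$. Also $t_ML\in\Gen M\subseteq\lperp{(\tau N)}$, so every such map lifts to $L$, by Lemma~\ref{lem:dict}(1) and \eqref{eq:snake}. Hence
\[f_{f_MN}(f_ML)=f_N(f_ML)\cong L/(t_ML+t_NL)=f_{M\oplus N}L.\]

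It follows that the same modules occur as module parts in $\Sigma(\mathcal A)$ and in $\Sigma(\mathcal B)$. In particular, each of $\mathcal A$ and $\mathcal B$ contains the basic projective generator of the other. Both are closed under direct sums and cokernels, so $\mathcal A=\mathcal B$. Now $\beta\alpha^{-1}$ is an additive bijection of $\Sigma(\mathcal A)$ which preserves module parts, and Lemma~\ref{lem:unique} gives $\beta=\alpha$.
\end{proof}

\begin{corollary}[Corollary~\ref{cor:intro}]\label{cor:trans}
If $\W$ is $\tau$-perpendicular in $\mods\Lambda$ and $\V$ is $\tau$-perpendicular in $\W$, then $\V$ is $\tau$-perpendicular in $\mods\Lambda$.
\end{corollary}

\begin{proof}
Write $\W=\J(U)$ and $\V=\J_\W(V')$ with $U$ and $V'$ basic, and put $V=(\E^{\mods\Lambda}_U)^{-1}(V')$. Then $\V=\J(U\oplus V)$ by Theorem~\ref{thm:assoc}.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:introB}]\label{thm:B}
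$\mathfrak W(\Lambda)$ is a category.
\end{theorem}

\begin{proof}
The first equality of Theorem~\ref{thm:assoc} says that composites have the correct target. The map $\E_0^\W$ is the identity by Lemma~\ref{lem:unique}, and $\E_U^\W(0)=0$, so the $g_0^\W$ are identity morphisms. Let $g_U^\W$, $g_{V'}^{\W'}$ and $g_X^{\W''}$ be composable in this order, and write $V'=\E_U^\W(V)$. The two ways of composing them are indexed by
\[U\oplus V\oplus(\E^\W_{U\oplus V})^{-1}(X)\qquad\text{and}\qquad U\oplus V\oplus(\E^{\W'}_{V'}\circ\E_U^\W)^{-1}(X).\]
These agree by the second equality of Theorem~\ref{thm:assoc}.
\end{proof}

\section{An example}

We carry out the construction of Section~\ref{sec:char} for an algebra considered by Asai (see \cite[Example~3.13]{asai} and \cite[Section~4]{MS}). Let $\Lambda$ be given by the quiver with arrows $\alpha,\beta\colon1\to2$ and $\gamma\colon2\to3$, and the relation $\gamma\alpha=0$. The injective $I(3)$ has dimension vector $(1,1,1)$, with $\alpha$ acting as zero and $\beta,\gamma$ as isomorphisms. Asai showed that the wide subcategory $\W=\add I(3)$ is not left finite.

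The presentation $P(3)\to P(1)$ given by $\gamma\beta$ is rigid, since its cokernel $M$ has dimension vector $(1,2,0)$. Its torsion class $\T$ consists of the representations on which $\gamma\beta$ is surjective. The minimal left $\T$-approximation $g$ of $\Lambda$ is the direct sum of the maps
\[P(1)\xrightarrow{\ 1\ }P(1),\qquad P(2)\xrightarrow{(\beta,\,\mathrm{can})}P(1)\oplus S(2),\qquad P(3)\xrightarrow{\gamma\beta}P(1).\]
Thus $T_0=P(1)^3\oplus S(2)$ and $\coker g=M^2$. By Proposition~\ref{prop:left}, $\W_L(\T)=\T\cap M^\perp$ consists of the representations on which $\gamma\beta$ is bijective.

The module $I(3)$ is simple in $\W_L(\T)$ and has no self-extensions, so $\W$ is a Serre subcategory of $\W_L(\T)$. Of the summands $P(1)$ and $S(2)$ of $T_0$, only the second lies in $\lperp{\W}$. Hence $Q=S(2)$, and the proof of Theorem~\ref{thm:A} gives $\W=\J(M\oplus S(2))$. As a check, the right-hand side consists of the representations on which both $\gamma\beta$ and $\gamma$ are bijective, and these are the direct sums of copies of $I(3)$.

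\end{document}
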